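# Novikov type inequalities for von Neumann Betti numbers by counting eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Farber's theorem that the Morse numbers of a closed 1-form satisfy the strong Morse inequalities with respect to the von Neumann Betti numbers. The proof uses a single cell complex and the linear independence of eigenvectors with distinct eigenvalues.

## §0. Introduction

S. Novikov [N] extended Morse theory from functions to closed 1-forms. With M. Shubin [NS] he also found Morse inequalities for functions that involve the von Neumann Betti numbers of a covering. M. Farber [F] united the two results: the inequalities of [NS] hold for every Morse closed 1-form that becomes exact on the covering. A special case is W. Lück's vanishing theorem [L1] for manifolds fibering over the circle.

The proof in [F] passes to a sequence of finite cyclic coverings. On each of them it changes the lifted form into an exact one, bounding the number of new zeros by an idea of Eliashberg and Gromov. It then applies the Novikov–Shubin inequalities, uses the multiplicativity of von Neumann Betti numbers, and takes a limit.

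In this paper we give a proof that needs no finite coverings, no auxiliary Morse function, and neither of these two theorems. Cutting the manifold along a regular level gives a cell complex whose boundary operator has a block $1-S$, where $S$ lowers the level by one. The inequalities follow once this block is injective. If $1$ were an eigenvalue of $S$, then every point of the unit circle would be an eigenvalue with the same positive multiplicity. This is impossible in a space of finite von Neumann dimension.

The cell complex and the block $1-S$ come from Farber and Ranicki [FR], who invert the block by noncommutative localization. Its injectivity is an algebraic form of Lück's theorem. It is also a matrix analogue of a case of P. Linnell's theorem on zero divisors [Li, Theorem 4], which Hughes and Kielak [HK] use to pass from the vanishing of Novikov homology to that of $L^2$ homology. Twisting by unitary characters and counting eigenspaces are both familiar devices. Our observation is that together they give the full inequalities directly from the complex of [FR]. The reduction to integral periods is D. Tischler's approximation [T], used also in [F].

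Different inequalities, for twisted von Neumann Betti numbers, were proved by Mathai and Shubin [MS].

## §1. The main result

We begin with the terminology. A closed 1-form $\omega$ is *Morse* if its local primitives are Morse functions. The index of a zero of $\omega$ is its index as a critical point of a local primitive, and $c_j(\omega)$ is the number of zeros of index $j$.

**1. Theorem** (Farber [F]). *Let $\omega$ be a Morse closed 1-form on a closed connected smooth manifold $M$. Let $\pi'$ be a normal subgroup of $\pi=\pi_1(M)$ on which all periods of $\omega$ vanish, and let $\tilde M$ be the corresponding covering, with group $G=\pi/\pi'$. Then*

$$\sum_{k=0}^i(-1)^k c_{i-k}(\omega)\ \ge\ \sum_{k=0}^i(-1)^k\, b^{(2)}_{i-k}(\tilde M;G),\qquad i=0,1,2,\dots \tag{1-1}$$

*In particular, $c_i(\omega)\ge b_i^{(2)}(\tilde M;G)$.*

The last assertion is the sum of two consecutive inequalities (1-1). As in [F], it has the following consequence.

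**2. Corollary (Vanishing).** *If in addition $\omega$ has no zeros of index $j$, then $b^{(2)}_j(\tilde M;G)=0$.*

We use only the following textbook facts. They are the ones already needed for a cellular proof in the case of functions.

**(A) Dimension** [L2, §1.1, Theorem 1.12]. Let $\Sigma$ be a free $G$-set with finitely many orbits. A closed $G$-invariant subspace $K\subset\ell^2(\Sigma)$, with orthogonal projection $P_K$, has von Neumann dimension

$$\dim K=\sum_{\sigma}\langle P_K\sigma,\sigma\rangle, \tag{1-2}$$

where $\sigma$ runs over representatives of the orbits. This dimension is monotone, is additive on orthogonal sums, and vanishes only for $K=0$. A bounded $G$-operator $A:K\to K'$ between such spaces satisfies $\dim K=\dim\ker A+\dim\overline{\operatorname{im}A}$. In particular, $\dim K\le\dim K'$ if $A$ is injective.

**(B) Betti numbers** [L2, §1.2, Theorem 1.35]. Let $\tilde X$ be a regular $G$-covering of a finite CW complex. Let $C_j$ be the Hilbert space having the $j$-cells of $\tilde X$, oriented $G$-invariantly, as an orthonormal basis. The boundary maps $\partial_j:C_j\to C_{j-1}$ are bounded $G$-operators, and

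$$b_j^{(2)}(\tilde X;G)=\dim\ker\partial_j-\dim\overline{\operatorname{im}\partial_{j+1}}.$$

These numbers are invariant under $G$-homotopy equivalence.

**(C) Morse theory** [M, §3]. Let $f:W\to[a,b]$ be a Morse function on a compact manifold, with $a,b$ regular values and $\partial W=f^{-1}\{a,b\}$. Triangulate $V=f^{-1}(a)$. Then there is a homotopy equivalence $r:W\to Y$, equal to the identity on $V$, where the CW complex $Y$ consists of the subcomplex $V$ and one further $j$-cell for each critical point of index $j$.

The proof of Theorem 1 occupies §2.

## §2. Proof of Theorem 1

We assume that $\omega$ has integral periods until §2.4, where this assumption is removed.

### 2.1. The cell complex

Write $\omega=df$ with $f:M\to\mathbf R/\mathbf Z$. After adding a constant to $f$, we may assume that a short arc $[-\varepsilon,0]$ consists of regular values. Its preimage is a cylinder $V\times[0,1]$, with

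$$V=V\times 0=f^{-1}(0),\qquad V\times1=f^{-1}(-\varepsilon).$$

We allow $V$ to be empty or disconnected. The rest of $M$ is the cobordism $W=f^{-1}[0,1-\varepsilon]$. It contains all the zeros of $\omega$, and $f$ is a real-valued Morse function on it.

Triangulate $V$, say with $v_j$ simplices of dimension $j$, and take $r:W\to Y$ from (C). Let $\phi:V\to Y$ be a cellular map homotopic to $x\mapsto r(x,1)$. Replacing $W$ by $Y$ and deforming the attaching map of the cylinder do not change the homotopy type [B, §7.5]. So $M$ is homotopy equivalent to the finite CW complex

$$X=Y\cup\big(V\times[0,1]\big),\qquad (x,0)\sim x,\quad (x,1)\sim\phi(x).$$

Counting the cells of $Y$ and the prisms over the simplices of $V$, we find that $X$ has

$$c_j(\omega)+v_j+v_{j-1} \tag{2-1}$$

cells of dimension $j$. Let $\tilde X$ be the $G$-covering of $X$ corresponding to $\tilde M$.

Up to sign, the period of $\omega$ along a loop is the algebraic number of passages of the loop through the cylinder. The equivalence $M\simeq X$ preserves this number. Hence the map $X\to\mathbf R/\mathbf Z$ sending $Y$ to $0$ and $(x,t)$ to $-t$ is trivial on $\pi'$, and it lifts to a *height function* $h:\tilde X\to\mathbf R$. Every cell lying over $Y$ has an integer height, and every lifted prism descends from some height $k$ to height $k-1$.

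### 2.2. The inequalities

Fix $i$, and let $C_*$ be the chain complex (B) of $\tilde X$. Let $E\subset C_i$ be the closed span of the cells lying over the $i$-simplices of $V$, so that $\dim E=v_i$. Let $P:C_i\to E$ be the orthogonal projection.

Define a $G$-isometry $J:E\to C_{i+1}$ by sending a cell $\sigma$ to the lifted prism that starts at $\sigma$. The boundary of this prism, suitably oriented, consists of $\sigma$, of the side prisms, and of a chain over $Y$ at height $h(\sigma)-1$. Since $P$ kills the side prisms,

$$P\,\partial_{i+1}J=1-S, \tag{2-2}$$

where $S:E\to E$ is a bounded $G$-operator taking each cell of height $k$ to a combination of cells of height $k-1$.

**Claim.** *The operator $1-S$ is injective.*

We first deduce the inequalities from the Claim. Put $\rho_j=\dim\overline{\operatorname{im}\partial_j}$ and $b_j=b_j^{(2)}(\tilde M;G)=b_j^{(2)}(\tilde X;G)$. By (2-2) and the Claim, $\partial_{i+1}J$ is injective, so

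$$\rho_{i+1}\ge v_i. \tag{2-3}$$

Computing $\dim C_j$ once by (2-1), and once by (A) and (B), gives

$$c_j(\omega)+v_j+v_{j-1}=b_j+\rho_{j+1}+\rho_j ,$$

where $v_{-1}=\rho_0=0$. The alternating sum of these equalities telescopes:

$$\sum_{k=0}^i(-1)^k\big(c_{i-k}(\omega)-b_{i-k}\big)=\rho_{i+1}-v_i .$$

By (2-3) the right side is nonnegative, which is (1-1).

### 2.3. Proof of the Claim

For $\lambda\in\mathbf C$ with $|\lambda|=1$, the eigenspace $K_\lambda=\ker(S-\lambda)$ is a closed $G$-invariant subspace of $E$. Define a unitary operator on $E$ by

$$U_\lambda\sigma=\lambda^{h(\sigma)}\sigma .$$

Since $S$ lowers the height by one, $SU_\lambda=\lambda U_\lambda S$. Therefore $K_\lambda=U_\lambda K_1$ and $P_{K_\lambda}=U_\lambda P_{K_1}U_\lambda^{-1}$. Conjugation by a diagonal unitary leaves diagonal matrix entries unchanged, so (1-2) gives

$$\dim K_\lambda=\dim K_1 .$$

Eigenvectors with distinct eigenvalues are linearly independent. Thus, for distinct points $\lambda_1,\dots,\lambda_m$ of the unit circle, the addition map

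$$K_{\lambda_1}\oplus\dots\oplus K_{\lambda_m}\longrightarrow E$$

is an injective bounded $G$-operator. By (A), $m\dim K_1\le v_i$. Since $m$ is arbitrary, $\dim K_1=0$, and hence $K_1=0$. This proves the Claim.

### 2.4. Arbitrary periods

The periods of $\omega$ define an element of $\operatorname{Hom}(G,\mathbf R)$. Since $G$ is finitely generated, this space is spanned by $\operatorname{Hom}(G,\mathbf Z)$. So $[\omega]=\sum a_l[\eta_l]$ for finitely many real numbers $a_l$ and closed forms $\eta_l$ whose periods are integral and vanish on $\pi'$.

For rational numbers $a_l'$ close to $a_l$, the closed form

$$\omega'=\omega+\sum(a_l'-a_l)\,\eta_l$$

is $C^1$-close to $\omega$. By the implicit function theorem and the compactness of $M$, it has one nondegenerate zero of the same index near each zero of $\omega$, and no other zeros. Thus $c_j(\omega')=c_j(\omega)$ for all $j$.

A positive integer multiple of $\omega'$ has integral periods, which vanish on $\pi'$. The case already proved applies to this multiple and gives (1-1) for $\omega$. ∎
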